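\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}

\begin{document}
\title{Perfect Matchings in 4-uniform hypergraphs:\\ a short proof of Khan's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khan proved that, for large $n$ divisible by $4$, every $4$-uniform hypergraph on $n$ vertices with minimum vertex degree greater than $\binom{n-1}{3}-\binom{3n/4}{3}$ has a perfect matching. We give a short proof of this tight result. The only theorem we use without proof is linear programming duality, applied to hypergraphs on $25$ vertices.
\end{abstract}

\section{Introduction and Notation}

An $r$-graph $H$ consists of a vertex set $V$ and a family $E(H)$ of $r$-subsets of $V$, called edges. The other $r$-subsets are \emph{non-edges}. For $X\subseteq V$ we write $H|_X$ for the subgraph induced by $X$ and $e(X)$ for its number of edges. The least number of edges containing a set of $d$ vertices is denoted by $\delta_d(H)$. A matching is a family of disjoint edges, and it is perfect if its union is $V$. Given weights $w$ on the vertices, we put $w(X)=\sum_{v\in X}w(v)$.

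\begin{definition}
For $1\le d<r$ and $n\in r\mathbb Z$, let $m_d(r,n)$ be the least $m$ for which $\delta_d(H)\ge m$ forces a perfect matching in an $n$-vertex $r$-graph $H$.
\end{definition}

For large $n$, R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} determined $m_{r-1}(r,n)$, and Treglown and Zhao \cite{TZ} determined $m_d(r,n)$ for $d\ge r/2$. For smaller $d$, H\`an, Person and Schacht \cite{HPS} conjectured that
\[
m_d(r,n)\sim\max\left\{\frac12,\;1-\Big(1-\frac1r\Big)^{r-d}\right\}\binom{n-d}{r-d},
\]
and proved this for $r=3$. The exact value of $m_1(3,n)$ was found in \cite{Khan3,KOT}. Our subject is the following theorem, which gives $m_1(4,n)$.

\begin{theorem}[Khan \cite{Khan4}]\label{main}
Let $n\in4\mathbb Z$ be sufficiently large. Every $4$-graph $H$ on $n$ vertices with
\begin{equation}\label{deg}
\delta_1(H)\ge\binom{n-1}{3}-\binom{3n/4}{3}+1
\end{equation}
has a perfect matching.
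\end{theorem}

\noindent The bound cannot be lowered.

\begin{construction}[\cite{HPS}]\label{constr}
Fix $n/4-1$ of the $n$ vertices and take as edges all $4$-sets containing at least one of them. The minimum degree is $\binom{n-1}{3}-\binom{3n/4}{3}$, and no $n/4$ edges are disjoint.
\end{construction}

Khan's proof classifies the $3$-partite $3$-graphs with parts of size $4$ and at least $37$ edges, and uses the classification to enlarge, step by step, a packing of complete $4$-partite $4$-graphs. Lu, Wang and Yu \cite{LWYu} proved a rainbow generalization using a stability theorem for the Erd\H{o}s matching problem, hypergraph containers and the nibble.

The conjecture of \cite{HPS} is now a theorem. By \cite{AFHRRS,FJ} it follows from Feige's inequality, which was proved in \cite{Fu,NW} and has a short proof in \cite{MS}. Han, Lu, Wang and Yuan \cite{HLWY} have also determined all the exact thresholds; we rely on the account of that work in \cite{HLWYpartite}. Feige's inequality by itself gives a fractional perfect matching under an asymptotic degree condition. To reach an exact result along this route one adds a stability version of the inequality and a rounding theorem such as the nibble, besides absorption and an extremal case; see \cite{HLWYpartite}, where this is done for partite hypergraphs.

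The proof below treats $4$-graphs only. It needs no classification of $3$-graphs, no inequality of Feige or Samuels, no stability theorem, and neither the nibble nor a regularity lemma.

\subsection{Outline of the proof}

Suppose that Theorem \ref{main} is false. Then there are counterexamples $H=H_n$ for an infinite sequence of $n\in4\mathbb Z$. Adding edges preserves (\ref{deg}), so we may assume that \emph{$H$ has no perfect matching, but adding any new edge creates one}. We fix this sequence for the rest of the paper. Asymptotic notation refers to $n\to\infty$ along it, estimates about vertices are uniform in the vertex, and ``almost all'' means all but a proportion $o(1)$.

\begin{definition}[Extremal Case]
We say that $H$ is \emph{extremal} if there is $B_0\subseteq V$ with $|B_0|=3n/4+o(n)$ and $e(B_0)=o(n^4)$.
\end{definition}

In Section \ref{nonext} we show that $H$ is extremal. In Section \ref{ext} we deduce that $H$ has a perfect matching, which is the desired contradiction.

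The main idea is to apply duality to a few edges of a maximum matching instead of the whole of $H$. Almost every choice of six matching edges and one uncovered vertex has a fractional cover in which each of the six edges has weight exactly $1$ and the vertex has weight $0$ (Lemma \ref{local}). There are no error terms in these weights. All we then need is an inequality about twelve numbers, with its case of equality (Lemma \ref{count}), and a Latin square proves it in a few lines.

Several ingredients are borrowed. The number $37$, and the use of Erd\H{o}s's theorem \cite{Erdos} to improve a packing, come from \cite{Khan4}. Links on a few matching edges were studied in \cite{HPS,KOT}, and fractional covers in \cite{AFHRRS}. Lang \cite{Lang} rounds fractional matchings inside blow-ups of small subgraphs. Absorption is due to R\"odl, Ruci\'nski and Szemer\'edi (see \cite{RRS}), and the edge-maximal counterexample is familiar from Lov\'asz's proof of Tutte's theorem \cite{Lovasz}. Section \ref{ext} shortens the usual treatment of the extremal case \cite{Khan4,KOT,LWYu}, and ends with a switching in the manner of Daykin and H\"aggkvist \cite{DH}.

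\section{Main tools}\label{tools}

A \emph{fractional matching} of a $4$-graph $P$ gives nonnegative weights to the edges so that the edges at each vertex have total weight at most $1$. A \emph{fractional cover} gives nonnegative weights $w$ to the vertices so that $w(f)\ge1$ for every edge $f$. The \emph{size} of either is the sum of its weights. Linear programming duality (see \cite{Schrijver}) gives the following.

\begin{fact}\label{LP}
Every $4$-graph has a fractional matching with rational weights whose size equals the minimum size of a fractional cover.
\end{fact}

Next is the partite form of Erd\H{o}s's theorem \cite{Erdos}, with its standard proof.

\begin{lemma}\label{box}
Fix positive integers $r,t$ and $\varepsilon>0$. If $X_1,\dots,X_r$ are sufficiently large finite sets, then every $F\subseteq X_1\times\dots\times X_r$ of density at least $\varepsilon$ contains a product $Y_1\times\dots\times Y_r$ with $|Y_1|=\dots=|Y_r|=t$.
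\end{lemma}

\begin{proof}
Choose $x_{i,1},\dots,x_{i,t}\in X_i$ for every $i$, all uniformly and independently. Let $E_j$ be the event that $F$ contains every tuple $(x_{1,a_1},\dots,x_{r,a_r})$ with $a_i=1$ for all $i>j$. Given the choices with $i\neq j$, the event $E_j$ is the intersection of $t$ independent copies of $E_{j-1}$. Convexity gives $\Pr(E_j)\ge\Pr(E_{j-1})^t$, so $\Pr(E_r)\ge\varepsilon^{t^r}$. When the sets are large, this exceeds the probability that $x_{i,a}=x_{i,b}$ for some $i$ and $a\ne b$.
\end{proof}

We need only a weak form of the absorbing lemma of \cite{HPS}, and prove it directly. Note that (\ref{deg}) implies
\begin{equation}\label{dens}
6\,\delta_1(H)\ge\Big(\frac{37}{64}-o(1)\Big)n^3 .
\end{equation}

\begin{lemma}[Absorbing Lemma]\label{absorb}
Let $q=\lfloor n^{1/5}\rfloor$. There is $S\subseteq V$ with $|S|=o(n)$ such that $H|_{S\cup W}$ has a perfect matching whenever $W\subseteq V\setminus S$ and $|W|\in\{0,4,\dots,4q\}$.
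\end{lemma}

\begin{proof}
View a sequence in $V^{16}$ as four vertices $y_1,\dots,y_4$ followed by four triples $T_1,\dots,T_4$. Call it an \emph{absorber} if its entries are distinct and $\{y_1,\dots,y_4\}$ and all $T_i\cup\{y_i\}$ are edges. It \emph{absorbs} $(x_1,\dots,x_4)\in V^4$ if all $T_i\cup\{x_i\}$ are edges as well.

By (\ref{dens}), four random vertices form an edge with probability greater than $1/2$, and a random triple forms an edge with each of two given vertices with probability at least $2\cdot\frac{37}{64}-1-o(1)>1/7$. Hence a random sequence absorbs a given quadruple with probability at least $\frac12\cdot7^{-4}-o(1)>10^{-4}$.

Choose $q$ groups of $q$ random sequences, all independently. Some vertex occurs twice with probability $O(q^4/n)=o(1)$. Some group has no absorber for some quadruple with probability at most $qn^4(1-10^{-4})^q=o(1)$. Fix an outcome in which neither happens, and let $S$ be the union of those chosen sequences that are absorbers.

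Given $W$, split it into quadruples and assign to the $j$th one an absorber for it from the $j$th group. Cover each such absorber and its quadruple by $\{y_1,\dots,y_4\}$ and the sets $T_i\cup\{x_i\}$. Cover every other absorber by the sets $T_i\cup\{y_i\}$.
\end{proof}

\section{Auxiliary results}\label{aux}

The bound in our first lemma is a special case of Samuels' inequality \cite{Samuels}. More general results that include the case of equality, and the related weighted lemma of Lu, Wang and Yuan \cite{LWYuan}, are discussed in \cite{HLWYpartite}. The case we need can be proved by counting.

\begin{lemma}\label{count}
Let $e_1,e_2,e_3$ be disjoint $4$-sets with nonnegative vertex weights $w$ such that $w(e_1)=w(e_2)=w(e_3)=1$. Call a triple in $e_1\times e_2\times e_3$ \emph{heavy} if its weight is at least $1$. Then at most $37$ triples are heavy. If exactly $37$ are heavy, then every vertex has weight $0$ or $1$.
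\end{lemma}

\begin{proof}
Let $z_i\le3$ be the number of vertices of weight $0$ in $e_i$. Label each $e_i$ by $\mathbb Z_4$ and split the $64$ triples into the $16$ classes
\[
\{(j,\,j+a,\,j+b):j\in\mathbb Z_4\},\qquad a,b\in\mathbb Z_4 .
\]
Each class uses every vertex once, so it has total weight $3$. It therefore contains at most three heavy triples, and if it contains three, then its fourth triple has weight $0$. Thus at most $32+z_1z_2z_3$ triples are heavy, and we may assume that $z_1z_2z_3\ge5$.

Let $p_i$ be the number of vertices of $e_i$ with weight strictly between $0$ and $1$. Then $p_i=4-z_i$ if $z_i\le2$, and $p_i=0$ if $z_i=3$. A triple with two weights equal to $0$ and the third less than $1$ is not heavy. The number of these triples is
\[
L=z_1z_2z_3+p_1z_2z_3+z_1p_2z_3+z_1z_2p_3 .
\]
Up to order, the possibilities are
\[
\begin{array}{c|cccccc}
(z_1,z_2,z_3)&(1,2,3)&(1,3,3)&(2,2,2)&(2,2,3)&(2,3,3)&(3,3,3)\\ \hline
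L&30&36&32&36&36&27
\end{array}
\]
So at most $64-27=37$ triples are heavy, and equality requires $z_1=z_2=z_3=3$.
\end{proof}

Now let $M$ be a maximum matching in a $4$-graph $G$, and let $U$ be the set of uncovered vertices. A \emph{sample} is a tuple $(u,e_1,\dots,e_6)\in U\times M^6$ with distinct entries. Its \emph{pattern} is the $4$-graph on $\{u\}\cup e_1\cup\dots\cup e_6$ whose edges are $e_1,\dots,e_6$ together with all edges of $G$ in this set that meet every $e_i$ at most once. A \emph{local cover} of the sample is a fractional cover $w$ of its pattern with
\[
w(u)=0\qquad\mbox{and}\qquad w(e_1)=\dots=w(e_6)=1 .
\]

\begin{lemma}\label{local}
If $|M|\to\infty$ and $|U|\to\infty$, then almost all samples have a local cover.
\end{lemma}

\begin{proof}
Order the vertices within each edge of $M$. Every pattern then becomes a $4$-graph on the same $25$ labels, so there are boundedly many patterns. If the lemma fails, then along a subsequence a fixed positive proportion of the samples have no local cover and share one fixed pattern $P$. The six edges $e_i$ are disjoint, so a fractional cover of $P$ of size at most $6$ would be a local cover. By Fact \ref{LP}, $P$ has a rational fractional matching $\varphi$ of size greater than $6$. Let $t$ be a common denominator of its weights.

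By Lemma \ref{box} there are $U'\subseteq U$ and $M_1,\dots,M_6\subseteq M$, all of size $t$, such that every tuple in $U'\times M_1\times\dots\times M_6$ is a sample with pattern $P$. The sets $M_i$ are disjoint, because samples have distinct entries. Every vertex of $P$ now has $t$ \emph{copies} in $G$: the copies of $u$ are the vertices of $U'$, and the copies of the $j$th vertex of $e_i$ are the $j$th vertices of the edges in $M_i$.

We build a matching on these copies. First keep $t\varphi(e_i)$ edges of $M_i$ for each $i$. Then, for every other edge $f$ of $P$, choose in turn $t\varphi(f)$ sets, each consisting of an unused copy of every vertex of $f$. Such a set is an edge of $G$, since its vertices come from four different factors of the product and so lie in one sample with pattern $P$. We never run out of copies, since a vertex $v$ of $P$ is needed $t\sum_{f\ni v}\varphi(f)\le t$ times.

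This gives more than $6t$ disjoint edges. Putting them in place of the $6t$ edges of $M_1\cup\dots\cup M_6$ enlarges $M$, a contradiction.
\end{proof}

\section{The Non Extremal Case}\label{nonext}

We rule this case out by finding the set $B_0$. Take $S$ from Lemma \ref{absorb}. Let $M$ be a maximum matching of $G=H|_{V\setminus S}$, and let $U$ be the set of vertices of $G$ that it leaves uncovered. Both $|S|$ and $|U|$ are divisible by $4$. As $H$ has no perfect matching, Lemma \ref{absorb} gives $|U|>4q$.

On the other hand, $H$ is edge-maximal, so it has a matching that misses only four vertices. Deleting the edges of that matching which meet $S$ shows that $|U|\le4+3|S|$. Hence
\[
|U|\to\infty,\qquad |S\cup U|=o(n),\qquad |M|=n/4-o(n).
\]

For $u\in U$ and distinct $e,f,g\in M$, let $d(u;e,f,g)$ be the number of triples in $e\times f\times g$ that form an edge with $u$. Only $o(n^3)$ edges through $u$ have a second vertex in $S\cup U$ or two vertices in one edge of $M$. So (\ref{dens}) gives, for every $u\in U$,
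\[
\sum_{(e,f,g)}d(u;e,f,g)\ \ge\ 6\,\delta_1(H)-o(n^3)\ \ge\ (37-o(1))|M|^3 ,
\]
where the sum is over ordered triples. Fix $i\in\{1,2,3,4\}$. The integer $d(u;e_i,e_5,e_6)$ thus has average at least $37-o(1)$ over all samples $(u,e_1,\dots,e_6)$. It is always at most $64$. If the sample has a local cover, then every triple it counts is heavy, because $w(u)=0$. By Lemmas \ref{count} and \ref{local} it is at most $37$ for almost all samples, and therefore it equals $37$ for almost all samples.

Call a sample \emph{good} if it has a local cover and $d(u;e_i,e_5,e_6)=37$ for $i=1,2,3,4$. Almost all samples are good. By averaging we can fix $u,e_5,e_6$ so that $(u,e_1,\dots,e_6)$ is a good sample for almost all $(e_1,\dots,e_4)\in M^4$. Put
\[
A_0=\{v\in V:\ \{u,v,y,z\}\in E(H)\mbox{ for all }y\in e_5,\ z\in e_6\},\qquad B_0=V\setminus A_0 .
\]

Consider one of these good samples, with a local cover $w$, and let $i\le4$. By Lemma \ref{count}, the $37$ triples of $e_i\times e_5\times e_6$ that form an edge with $u$ are all the heavy triples, and each of $e_i,e_5,e_6$ has one vertex of weight $1$ and three of weight $0$. So the vertex of weight $1$ in $e_i$ lies in $A_0$. The other three lie in $B_0$, as we see by taking $y$ and $z$ of weight $0$. Since no edge of the pattern has weight $0$, we conclude that for almost all $(e_1,\dots,e_4)\in M^4$:
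\begin{itemize}
\item each $e_i$ has exactly three vertices in $B_0$;
\item no edge of $H|_{B_0}$ has a vertex in each of $e_1,\dots,e_4$.
\end{itemize}
The first statement gives $|B_0|=3n/4+o(n)$. All but $o(n^4)$ of the $4$-sets in $V$ meet four different edges of $M$, so the second gives $e(B_0)=o(n^4)$. Thus $H$ is extremal.

\section{The Extremal Case}\label{ext}

Let $A_0,B_0$ be as above and put $N=\binom{3n/4}{3}$. Condition (\ref{deg}) says that
\begin{equation}\label{miss}
\mbox{every vertex lies in fewer than $N$ non-edges.}
\end{equation}
We adjust the partition, remove a few edges to make its sides have ratio $1:3$, and then match the remaining vertices.

\medskip\noindent\textbf{Adjusting the partition.}
By (\ref{miss}), there are at most $|B_0|N=4\binom{|B_0|}{4}+o(n^4)$ incidences between vertices of $B_0$ and non-edges. The non-edges inside $B_0$ account for $4\binom{|B_0|}{4}-o(n^4)$ of them. Hence only $o(n^4)$ non-edges meet both $A_0$ and $B_0$.

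Let $A$ be the set of vertices that form an edge with at least $N/6$ of the $3$-subsets of $B_0$, and let $B=V\setminus A$. The last paragraph gives $|A_0\setminus A|=o(n)$, and $e(B_0)=o(n^4)$ gives $|B_0\cap A|=o(n)$. Only $o(n)$ vertices have changed sides, so:
\begin{itemize}
\item[(a)] $|B|=3n/4+o(n)$, and only $o(n^4)$ non-edges meet both $A$ and $B$;
\item[(b)] each vertex of $A$ forms an edge with at least $(\frac16-o(1))N$ of the $3$-subsets of $B$, and each vertex of $B$ with at most $(\frac16+o(1))N$ of them.
\end{itemize}
Call a $4$-set \emph{standard} if it has exactly one vertex in $A$. Then:
\begin{itemize}
\item[(c)] every vertex lies in $(1+o(1))N$ standard sets, of which at most $(\frac56+o(1))N$ are non-edges.
\end{itemize}
The first part holds because $\binom{|B|}{3}$ and $|A|\binom{|B|-1}{2}$ are both $(1+o(1))N$. For a vertex of $A$ the second part follows from (b). A vertex of $B$ lies in at least $(\frac56-o(1))N$ non-edges inside $B$ by (b), and so in at most $(\frac16+o(1))N$ other non-edges by (\ref{miss}).

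\medskip\noindent\textbf{Balancing the sides.}
Write $|B|=3n/4+s$, where $s=o(n)$. If $s\le0$, use (a) to choose greedily a matching $M_0$ of $|s|$ edges, each with two vertices in $A$ and two in $B$.

If $s\ge1$, let $M_0$ be a matching of $s$ edges inside $B$. Its existence is the one point where the exact bound (\ref{deg}) matters. By (\ref{miss}), every degree in $H|_B$ is greater than
\[
\binom{3n/4+s-1}{3}-N\ \ge\ (s-1)\binom{3n/4}{2}.
\]
Therefore $e(B)>\frac14|B|(s-1)\binom{3n/4}{2}\ge\frac34(s-1)N$. The vertices of a maximal matching of $H|_B$ meet every edge of $H|_B$. If that matching had at most $s-1$ edges, then (b) would give $e(B)\le4(s-1)(\frac16+o(1))N\le\frac34(s-1)N$, a contradiction.

In both cases the set $V'$ of vertices not covered by $M_0$ has $n/4-|s|$ vertices in $A$ and three times as many in $B$.

\medskip\noindent\textbf{Matching the rest.}
Call a vertex \emph{exceptional} if it lies in more than $N/100$ standard non-edges. By (a) there are $o(n)$ such vertices. So $V'$ can be partitioned into standard sets that each contain at most one exceptional vertex. Among all such partitions, choose one in which as many parts as possible are edges.

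Suppose that some part $f_0$ is a non-edge. Choose three further distinct parts $f_1,f_2,f_3$ uniformly at random. Write $f_i=\{v_{i,0},v_{i,1},v_{i,2},v_{i,3}\}$ with $v_{i,0}\in A$. Here the other three vertices are listed in a fixed order for $i=0$, and in independent random orders for $i=1,2,3$. With second indices taken modulo $4$, the sets
\[
g_j=\{v_{0,j},\ v_{1,j+1},\ v_{2,j+2},\ v_{3,j+3}\},\qquad j=0,1,2,3,
\]
are standard and partition $f_0\cup f_1\cup f_2\cup f_3$.

The set $g_j$ is uniformly distributed over the standard sets that contain $v_{0,j}$ and meet four different parts. These are all but $o(n^3)$ of the standard sets containing $v_{0,j}$. By (c), $g_j$ is a non-edge with probability at most $\frac56+o(1)$, and with probability at most $\frac1{100}+o(1)$ if $v_{0,j}$ is not exceptional. Moreover, $f_1\cup f_2\cup f_3$ contains an exceptional vertex with probability $o(1)$. Since $f_0$ has at most one exceptional vertex and $\frac56+\frac3{100}<1$, there is an outcome in which every $g_j$ is an edge with at most one exceptional vertex. Replacing $f_0,\dots,f_3$ by $g_0,\dots,g_3$ increases the number of parts that are edges, contrary to our choice.

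Hence every part is an edge, and the parts together with $M_0$ form a perfect matching of $H$. This contradiction proves Theorem \ref{main}.\qed

\begin{thebibliography}{99}\small

\bibitem{AFHRRS} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, \emph{J. Combin. Theory Ser. A} 119 (2012), 1200--1215.

\bibitem{DH} D. E. Daykin and R. H\"aggkvist, Degrees giving independent edges in a hypergraph, \emph{Bull. Austral. Math. Soc.} 23 (1981), 103--109.

\bibitem{Erdos} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.} 2 (1964), 183--190.

\bibitem{FJ} A. Ferber and V. Jain, Uniformity-independent minimum degree conditions for perfect matchings in hypergraphs, arXiv:1903.12207.

\bibitem{Fu} Fu, Han, Wang, Yan, Zhang and Zhou, Sharp small-deviation inequalities for sums of independent nonnegative random variables, arXiv:2607.23980.

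\bibitem{HPS} H. H\`an, Y. Person and M. Schacht, On perfect matchings in uniform hypergraphs with large minimum vertex degree, \emph{SIAM J. Discrete Math.} 23 (2009), 732--748.

\bibitem{HLWY} J. Han, H. Lu, B. Wang and F. Yuan, Exact minimum $d$-degree thresholds for hypergraph perfect matchings, preprint, 2026.

\bibitem{HLWYpartite} J. Han, H. Lu, B. Wang and F. Yuan, Perfect matching in $k$-partite $k$-uniform hypergraphs, arXiv:2609.37290.

\bibitem{Khan3} I. Khan, Perfect matchings in 3-uniform hypergraphs with large vertex degree, \emph{SIAM J. Discrete Math.} 27 (2013), 1021--1039.

\bibitem{Khan4} I. Khan, Perfect matchings in 4-uniform hypergraphs, \emph{J. Combin. Theory Ser. B} 116 (2016), 333--366; arXiv:1101.5675.

\bibitem{KOT} D. K\"uhn, D. Osthus and A. Treglown, Matchings in 3-uniform hypergraphs, \emph{J. Combin. Theory Ser. B} 103 (2013), 291--305.

\bibitem{Lang} R. Lang, Tiling dense hypergraphs, arXiv:2308.12281.

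\bibitem{Lovasz} L. Lov\'asz, Three short proofs in graph theory, \emph{J. Combin. Theory Ser. B} 19 (1975), 269--271.

\bibitem{LWYu} H. Lu, Y. Wang and X. Yu, Rainbow perfect matchings for 4-uniform hypergraphs, arXiv:2105.08608.

\bibitem{LWYuan} H. Lu, Y. Wang and F. Yuan, Perfect matching in 4-partite 4-uniform hypergraphs, arXiv:2607.15671.

\bibitem{MS} A. Milojevi\'c and B. Sudakov, Perfect matchings in hypergraphs and Feige's inequality, arXiv:2610.10380.

\bibitem{NW} Z. Nie and J. Wei, On Feige's conjecture, arXiv:2607.24528.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, \emph{J. Combin. Theory Ser. A} 116 (2009), 613--636.

\bibitem{Samuels} S. M. Samuels, On a Chebyshev-type inequality for sums of independent random variables, \emph{Ann. Math. Statist.} 37 (1966), 248--259.

\bibitem{Schrijver} A. Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

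\bibitem{TZ} A. Treglown and Y. Zhao, Exact minimum degree thresholds for perfect matchings in uniform hypergraphs II, \emph{J. Combin. Theory Ser. A} 120 (2013), 1463--1482.

\end{thebibliography}
\end{document}
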